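\documentclass[a4paper,fleqn,10pt]{article}
\usepackage{amsmath,amsfonts,amsthm}
\DeclareMathOperator{\diverg}{div}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\Id}{\mathrm I}
\begin{document}

\begin{center}
{\LARGE\bf On the Entropy Decay for the Quantum\\[3pt]
Fokker-Planck Equation: a Proof by Jensen's Inequality}

\vskip 0.5cm
Claude. Autonomous unpublished manuscript
\vskip 0.7cm
\textbf{Abstract}
\end{center}
\emph{We give a short proof of the theorem of Sparber, Carrillo, Dolbeault and
Markowich on the exponential relaxation of the harmonically confined quantum
Fokker-Planck equation. It covers every admissible entropy, with prefactor one
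and the optimal rate. The argument works at a fixed time and directly on data of
finite entropy: the Gaussian steady state is cut into equal independent pieces, and
Jensen's inequality does the rest. No Sobolev inequality, entropy dissipation
identity or regularization of the data is needed.}

\section{Introduction}

The \emph{quantum Fokker-Planck equation} (QFP) governs the Wigner function $w$
of particles coupled to a heat bath. Sparber, Carrillo, Dolbeault and Markowich
\cite[Theorem 4.2]{SCDM} proved that friction and a harmonic potential drive $w$
to a Gaussian steady state $w_\infty$. For the solutions issued from the positive
and negative parts of the initial datum, every \emph{admissible relative entropy}
is reduced at least by a factor $e^{-2\kappa t}$. Convergence in $L^p$,
$1\le p\le2$, follows.

Their proof invokes the \emph{entropy method} of \cite{BaEm}, \cite{AMTU}.
Written out, this method has three steps.
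\begin{enumerate}
\item[(a)] The entropy is differentiated in time. Integrations by parts remove
the non-symmetric part of the drift and identify the \emph{entropy dissipation}.
\item[(b)] The entropy is bounded by its dissipation. This \emph{convex Sobolev
inequality} comes from a second differentiation along a diffusion flow and an
integration up to $t=\infty$.
\item[(c)] An approximation argument passes from the regular data, for which
these computations are legitimate, to data of finite entropy.
\end{enumerate}
The shortest proofs of (b) known to us use the convexity of
$(v,h)\mapsto\varphi''(v)h^2$, where $\varphi$ generates the entropy. They combine
it either with a gradient commutation formula and ergodicity \cite{Ch}, or with
It\^o calculus \cite{CHL}, \cite{Ch}, \cite{Ha}. Steps (a) and (c) remain; see
\cite{KlOr} for the care that a dissipation identity requires. The later work on
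equations with linear drift obtains sharp asymptotic rates from modified
dissipation functionals \cite{ArEr}, \cite{Mo} or, for the quadratic entropy, from
a spectral decomposition \cite{ArScSi}.

Here we keep the convexity of $\varphi''(v)h^2$ and dispense with (a), (b) and (c).
Write a random point of law $w_\infty$ as a sum of $n$ independent, identically
distributed Gaussians. If $m/n\ge e^{-2\kappa t}$, its position at time $t$ can be
built from only $m$ of the summands and an independent noise. By Jensen's
inequality, $m$ of the $n$ summands carry at most the fraction $m/n$ of the
entropy. These two facts give the theorem.

The second fact is not ours. It was proved by Dembo, Kagan and Shepp \cite{DKS} for
the variance and by Kamath and Nair \cite{KaNa} for the logarithmic entropy. The
closest earlier work is that of Beigi and Gohari \cite[Section 4]{BeGo}, who treat
admissible entropies of finitely valued variables by the convexity mechanism used
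below. Passing from sums to a scalar Gaussian pair by infinite divisibility is
also a familiar device. Our contribution is the coupling (\ref{coupling}), which
brings the non-symmetric QFP flow within reach of this inequality, and the
resulting proof. We prove all these ingredients in full. Besides elementary facts
on Gaussians, Fourier transforms and conditional expectations, we use only the
inequalities of Jensen and H\"older.

Section 2 fixes the notation, and section 3 derives the Green's function and the
steady state. The entropy estimate is proved in section 4.1 and the theorem is
deduced in section 4.2, where we also check that the rate is optimal.

\section{The model: preliminaries}

We use units in which Planck's constant and the particle mass equal one.
Throughout, the \emph{friction} $\gamma$ is positive and we assume the
\emph{Lindblad condition}, unit mass and a harmonic potential:
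\begin{align}
&D_{pp}>0,\qquad D_{pp}D_{qq}-D_{pq}^2\ge\gamma^2/4,\tag{\textbf{A1}}\label{A1}\\
&w_0\in L^1(\R^{2d}),\qquad \textstyle\int w_0\,dx\,d\xi=1,\tag{\textbf{A2}}\label{A2}\\
&V(x)=\tfrac12\omega_0^2|x|^2+a\cdot x+b,\qquad\omega_0>0.\tag{\textbf{A3}}\label{A3}
\end{align}
A translation in $x$ removes the linear term of $V$. The QFP equation is then
\begin{align*}
\partial_tw+\xi\cdot\nabla_xw-\omega_0^2x\cdot\nabla_\xi w
={}&D_{pp}\Delta_\xi w+2\gamma\diverg_\xi(\xi w)\\
&+D_{qq}\Delta_xw+2D_{pq}\diverg_x\nabla_\xi w .
\end{align*}
In the phase space variable $y=(x,\xi)$ it becomes
\begin{equation}\label{qfp}
\partial_tw=\diverg_y\big(D\nabla_yw+Py\,w\big),\qquad w(0)=w_0,
\end{equation}
with the \emph{diffusion} and \emph{drift matrices}
\begin{equation*}
D:=\begin{pmatrix}D_{qq}&D_{pq}\\D_{pq}&D_{pp}\end{pmatrix}\otimes\Id_d,\qquad
P:=\begin{pmatrix}0&-1\\ \omega_0^2&2\gamma\end{pmatrix}\otimes\Id_d .
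\end{equation*}
Only two properties of these matrices matter: $D$ is positive definite by
(\ref{A1}), and the eigenvalues $\gamma\pm\sqrt{\gamma^2-\omega_0^2}$ of $P$ have
positive real parts.

\begin{definition}
A {\rm solution} is a function $w\in C([0,\infty);L^1(\R^{2d}))$ which satisfies
(\ref{qfp}) in the sense of distributions.
\end{definition}

By proposition \ref{green} below, this is the \emph{mild solution} of \cite{SCDM}.
Symmetric matrices are compared as quadratic forms, and $g_\Sigma$ denotes the
centered Gaussian probability density with covariance $\Sigma>0$.

\section{Harmonic oscillator potentials}

\subsection{Fundamental solution}

The \emph{characteristic flow} $\Phi_t:=e^{-tP}$ decays exponentially, so we may set
\begin{equation}
K:=2\int_0^\infty\Phi_sD\Phi_s^\top\,ds>0,\qquad K_t:=K-\Phi_tK\Phi_t^\top .
\end{equation}
The rate of decay will be
\begin{equation}\label{kappa}
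\kappa:=\max\{c\in\R:\ cK\le D\}>0 .
\end{equation}

\begin{lemma}\label{flow}
We have $PK+KP^\top=2D$ and $\Phi_tK\Phi_t^\top\le e^{-2\kappa t}K$ for $t\ge0$.
In particular $K_t>0$ for $t>0$.
\end{lemma}
\begin{proof}
Since $\Phi_tK\Phi_t^\top=2\int_t^\infty\Phi_sD\Phi_s^\top ds$,
\begin{equation*}
\frac d{dt}\,\Phi_tK\Phi_t^\top=-2\,\Phi_tD\Phi_t^\top\le-2\kappa\,\Phi_tK\Phi_t^\top .
\end{equation*}
The equality at $t=0$ is the first claim. The inequality says that
$e^{2\kappa t}\Phi_tK\Phi_t^\top$ is nonincreasing.
\end{proof}

\begin{proposition}\label{green}
For every $w_0\in L^1(\R^{2d})$, the unique solution of (\ref{qfp}) is
\begin{equation}\label{mild}
w(t,y)=\int_{\R^{2d}}G(t,y,y_0)\,w_0(y_0)\,dy_0,\qquad
G(t,y,y_0):=g_{K_t}(y-\Phi_ty_0).
\end{equation}
\end{proposition}
\begin{proof}
For $\hat w(t,\eta)=\int e^{-i\eta\cdot y}w(t,y)\,dy$, equation (\ref{qfp}) reads
\begin{equation*}
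\partial_t\hat w+(P^\top\eta)\cdot\nabla_\eta\hat w=-(\eta\cdot D\eta)\,\hat w .
\end{equation*}
By lemma \ref{flow}, $(P^\top\eta)\cdot K\eta=\eta\cdot D\eta$. The equation
therefore says exactly that the continuous function
$e^{\eta\cdot K\eta/2}\,\hat w$ is constant along the curves
$\dot\eta=P^\top\eta$, that is,
\begin{equation}\label{four}
\hat w(t,\eta)=\hat w_0(\Phi_t^\top\eta)\,e^{-\eta\cdot K_t\eta/2}.
\end{equation}
This is the Fourier transform of (\ref{mild}). The function (\ref{mild}) belongs to
$C([0,\infty);L^1)$, being the push-forward of $w_0$ by $\Phi_t$ convolved with the
approximate identity $g_{K_t}$.
\end{proof}

\subsection{Stationary states}

\begin{corollary}
The only stationary solution of mass one is $w_\infty:=g_K$.
\end{corollary}
\begin{proof}
Formula (\ref{four}) leaves $e^{-\eta\cdot K\eta/2}$ unchanged. For any datum of
mass one, it converges pointwise to this function as $t\to\infty$.
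\end{proof}

\textbf{Remark.} To compare with \cite{SCDM}, put $Q_{11}=D_{pp}+\omega_0^2D_{qq}$,
$Q_{22}=Q_{11}+4\gamma(D_{pq}+\gamma D_{qq})$ and
$Q=Q_{11}Q_{22}-4\gamma^2\omega_0^2D_{qq}^2$. Solving $PK+KP^\top=2D$ gives
\begin{equation*}
K=\begin{pmatrix}Q_{22}/(2\gamma\omega_0^2)&-D_{qq}\\
-D_{qq}&Q_{11}/(2\gamma)\end{pmatrix}\otimes\Id_d ,
\end{equation*}
so $w_\infty$ is the Gaussian of \cite{SCDM}, normalized to mass one. The Hessian
of $-\ln w_\infty$ is $K^{-1}$, and (\ref{kappa}) is the smallest eigenvalue of
$\sqrt D\,K^{-1}\sqrt D$. This is the improved rate stated after the proof of
\cite[Theorem 4.2]{SCDM}. It is at least the rate obtained in that proof, which is
the product of the smallest eigenvalues of $D$ and $K^{-1}$. The $2\times2$ factor
of $K^{-1}D$ has trace $2\gamma$, and computing its determinant we find
\begin{equation*}
\kappa=\gamma\Big(1-\sqrt{1-4\omega_0^2\,(D_{pp}D_{qq}-D_{pq}^2)/Q}\,\Big).
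\end{equation*}

\section{Long time behavior}

\subsection{Contraction of relative entropies}

We work with the entropies of \cite{AMTU}, \cite{SCDM}.

\begin{definition}
Let $\A=\R$ or $\A=(0,\infty)$. A generator $\varphi\in C(\bar\A)\cap C^4(\A)$ is
{\rm admissible} if
\begin{equation}\label{adm}
\varphi(1)=0,\qquad\varphi''\ge0,\qquad\varphi''\not\equiv0,\qquad
2(\varphi''')^2\le\varphi''\varphi^{IV}.
\end{equation}
For $f,g\in L^1$ with $g>0$ and $f/g\in\bar\A$, the {\rm relative entropy} is
$e_\varphi(f\mid g):=\int\varphi(f/g)\,g\,dy$.
\end{definition}

The integral exists in $(-\infty,\infty]$, because $\varphi$ lies above its tangent
at $1$. The \emph{logarithmic} and \emph{quadratic} generators are
\begin{equation*}
\varphi_1(\alpha)=\alpha\ln\alpha-\alpha+1,\qquad
\varphi_2(\alpha)=k(\alpha-1)^2,\quad k>0 .
\end{equation*}
Admissibility enters through the following standard fact, see \cite{LaOl}, \cite{Ch}.

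\begin{lemma}\label{convex}
If $\varphi$ is admissible, then $\varphi''>0$ on $\A$, $1/\varphi''$ is concave,
and the functions
\begin{equation*}
\Gamma(v,h):=\varphi''(v)\,h^2,\qquad
B(\alpha,\beta):=\varphi(\alpha)-\varphi(\beta)-\varphi'(\beta)(\alpha-\beta)
\end{equation*}
are nonnegative and jointly convex, on $\A\times\R$ and $\bar\A\times\A$ respectively.
\end{lemma}
\begin{proof}
On a maximal interval where $\varphi''>0$, the function $\psi:=1/\varphi''$
satisfies $\psi''=(2(\varphi''')^2-\varphi''\varphi^{IV})\,\psi^3\le0$. A concave
function cannot tend to $+\infty$ at a finite point, so this interval is all of $\A$.
Now $\Gamma(v,h)=\sup_{r\in\R}\,(2rh-r^2\psi(v))$ is a supremum of convex functions.
The claim for $B$ follows from Taylor's formula
\begin{equation}\label{taylor}
B(\alpha,\beta)=\int_0^1(1-s)\,\Gamma\big((1-s)\beta+s\alpha,\ \alpha-\beta\big)\,ds,
\end{equation}
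which holds at the boundary point $\alpha=0$ too, by monotone convergence.
\end{proof}

The next lemma is the inequality for sums of \cite{DKS}, \cite{KaNa}, \cite{BeGo}.
When the summands are revealed one at a time, each adds at least as much entropy
as the previous one.

\begin{lemma}\label{sums}
Let $\varphi$ be admissible and let $Z_1,\dots,Z_n$ be independent copies of a
nondegenerate Gaussian vector. Let $U=u(Z_1+\dots+Z_n)$ be integrable, with values
in $\bar\A$, $\E U=1$ and $\E\varphi(U)<\infty$. Then
$U_j:=\E[U\mid Z_1,\dots,Z_j]$ satisfies
\begin{equation*}
\E\varphi(U_m)\le\frac mn\,\E\varphi(U),\qquad0\le m\le n .
\end{equation*}
\end{lemma}
\begin{proof}
Put $H_j:=\E\varphi(U_j)$. By Jensen's inequality, $0=H_0\le H_j\le H_n<\infty$.
For $j<n$ we have $U_j\in\A$ almost surely: if $\A=(0,\infty)$, then $U_j$ is the
integral of $u\ge0$, which is not a.e.\ zero, against a positive density.

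Integrate $B(U_{j+1},U_j)\ge0$ first over $Z_{j+1}$. The linear term drops out,
because $U_j$ is the mean of $U_{j+1}$ in this variable. Hence
\begin{equation*}
H_{j+1}-H_j=\E\,B(U_{j+1},U_j),\qquad0\le j<n .
\end{equation*}
For $j\ge1$, integrate instead first over $Z_1$. The mean of the pair
$(U_{j+1},U_j)$ in this variable is
\begin{equation*}
\big(\,\E[U\mid Z_2,\dots,Z_{j+1}],\ \E[U\mid Z_2,\dots,Z_j]\,\big).
\end{equation*}
It has the same law as $(U_j,U_{j-1})$, since $U$ is symmetric in the $Z_i$.
Jensen's inequality for $B$ thus gives $H_{j+1}-H_j\ge H_j-H_{j-1}$. A convex
sequence with $H_0=0$ satisfies $H_m\le\frac mnH_n$.
\end{proof}

We now apply this to the Green's function at a fixed time.

\begin{proposition}\label{contr}
Let $t>0$ and $0<\theta<1$ satisfy $\Phi_tK\Phi_t^\top\le\theta K$. Let $\varphi$ be
admissible and let $w_0\in L^1$ have mass one, with $w_0/w_\infty\in\bar\A$. Then
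\begin{equation}\label{main}
e_\varphi(w(t)\mid w_\infty)\le\theta\,e_\varphi(w_0\mid w_\infty).
\end{equation}
\end{proposition}
\begin{proof}
We may assume that the right hand side is finite. Choose positive integers with
$\theta<m/n<1$. Take independent centered Gaussian vectors $Z_1,\dots,Z_n$, each of
covariance $K/n$, and $N$, of covariance $K-\frac nm\Phi_tK\Phi_t^\top>0$. Set
\begin{equation}\label{coupling}
X:=Z_1+\dots+Z_n,\qquad Y:=\frac nm\,\Phi_t\,(Z_1+\dots+Z_m)+N .
\end{equation}
Then $\E XX^\top=\E YY^\top=K$ and $\E YX^\top=\Phi_tK$. So $X$ and $Y$ both have
density $w_\infty$, and $Y-\Phi_tX$ is independent of $X$, with covariance $K_t$.
In other words, $(X,Y)$ has the density $w_\infty(y_0)\,G(t,y,y_0)$. For
$U:=w_0(X)/w_\infty(X)$, formula (\ref{mild}) therefore reads
\begin{equation*}
\frac{w(t,Y)}{w_\infty(Y)}=\E[U\mid Y].
\end{equation*}
Now $Y$ is a function of $Z_1,\dots,Z_m,N$, and $\E[U\mid Z_1,\dots,Z_m,N]=U_m$ by
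independence. Hence $\E[U\mid Y]=\E[U_m\mid Y]$. Jensen's inequality and
lemma~\ref{sums} give
\begin{equation*}
e_\varphi(w(t)\mid w_\infty)=\E\varphi\big(\E[U_m\mid Y]\big)\le\E\varphi(U_m)
\le\frac mn\,e_\varphi(w_0\mid w_\infty).
\end{equation*}
Let $m/n$ decrease to $\theta$.
\end{proof}

\subsection{Exponential decay towards equilibrium}

A Wigner function may change sign. Following \cite{SCDM}, write $w_0=w_0^+-w_0^-$
with nonnegative $w_0^\pm\in L^1$ of masses $M^\pm$, so that $M^+-M^-=1$. Let
$w^\pm$ be the solutions with data $w_0^\pm$. If $M^-=0$, the negative part is
omitted throughout. The following is \cite[Theorem 4.2]{SCDM}; the additional
hypothesis $w_0^\pm\in L^2$ made there is not needed.

\begin{theorem}\label{thm}
Let $\gamma>0$, assume (\ref{A1})--(\ref{A3}), and let $\kappa>0$ be given by
(\ref{kappa}). If $\varphi$ is admissible and
\begin{equation}
e_\varphi(w_0^\pm\mid M^\pm w_\infty)<\infty,\tag{\textbf{A4}}\label{A4}
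\end{equation}
then
\begin{equation}\label{decay}
e_\varphi(w^\pm(t)\mid M^\pm w_\infty)\le
e^{-2\kappa t}\,e_\varphi(w_0^\pm\mid M^\pm w_\infty),\qquad t>0 .
\end{equation}
Moreover, with constants $C$ independent of $t>0$:
\begin{enumerate}
\item If $e_{\varphi_1}(w_0^\pm\mid w_\infty)<\infty$, or if (\ref{A4}) holds for
some admissible $\varphi$, then
\begin{equation*}
\|w(t)-w_\infty\|_1\le Ce^{-\kappa t}.
\end{equation*}
\item If $e_{\varphi_2}(w_0^\pm\mid w_\infty)<\infty$, then
\begin{equation*}
\|w(t)-w_\infty\|_p\le Ce^{-\kappa t},\qquad1\le p\le2 .
\end{equation*}
\end{enumerate}
\end{theorem}
\begin{proof}
The solutions $f^\pm:=w^\pm/M^\pm$ are probability densities, and
$e_\varphi(w^\pm\mid M^\pm w_\infty)=M^\pm e_\varphi(f^\pm\mid w_\infty)$. By
lemma \ref{flow}, proposition \ref{contr} applies to them with
$\theta=e^{-2\kappa t}$. This proves (\ref{decay}).

The hypotheses on $e_{\varphi_1}$ and $e_{\varphi_2}$ imply (\ref{A4}) for these
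generators, since $M\varphi_1(\alpha/M)-\varphi_1(\alpha)$ and
$M^2\varphi_2(\alpha/M)-\varphi_2(\alpha)$ are affine in $\alpha$. As
\begin{equation*}
w-w_\infty=M^+(f^+-w_\infty)-M^-(f^--w_\infty),
\end{equation*}
it remains to bound the norms of $f-w_\infty$ by the square root of the entropy,
for a probability density $f$.

For claim 1 this is the classical \emph{Csisz\'ar-Kullback inequality}, which also
follows from lemma \ref{convex}. Let $X$ have density $w_\infty$ and put
$U=f(X)/w_\infty(X)$, so that $\E U=1$. By (\ref{taylor}) and Jensen's inequality
for $\Gamma$,
\begin{align*}
e_\varphi(f\mid w_\infty)=\E B(U,1)
&=\int_0^1(1-s)\,\E\,\Gamma\big(1-s+sU,\,|U-1|\big)\,ds\\
&\ge\tfrac12\,\Gamma\big(1,\E|U-1|\big)=\tfrac12\,\varphi''(1)\,\|f-w_\infty\|_1^2 .
\end{align*}
For claim 2, H\"older's inequality with $1/r=1/p-1/2$ gives
\begin{equation*}
\|f-w_\infty\|_p\le\|\sqrt{w_\infty}\|_r\,\Big\|\frac{f-w_\infty}{\sqrt{w_\infty}}\Big\|_2
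=\|\sqrt{w_\infty}\|_r\,\sqrt{e_{\varphi_2}(f\mid w_\infty)/k}\,.\qedhere
\end{equation*}
\end{proof}

The theorem is now proved. We finally check that the argument loses nothing in the
constants. For the quadratic entropy, the first claim below is the theorem of
Arnold, Schmeiser and Signorello \cite{ArScSi}, applied to (\ref{qfp}).

\begin{corollary}
For each admissible $\varphi$ and each $t>0$, the best constant in (\ref{main}) is
the squared operator norm $\theta(t):=\|K^{-1/2}\Phi_tK^{1/2}\|^2$. Estimate
(\ref{decay}) does not hold, for all data and times, with any rate larger than
$\kappa$.
\end{corollary}
\begin{proof}
The number $\theta(t)$ is the least $\theta$ with $\Phi_tK\Phi_t^\top\le\theta K$,
so (\ref{main}) holds with it. Conversely, by (\ref{four}) the datum
$w_0=w_\infty(\cdot-K^{1/2}z)$ evolves into $w_\infty(\cdot-\Phi_tK^{1/2}z)$. Let
$\zeta$ be a standard normal variable, $r=|z|$ and $L_r=e^{r\zeta-r^2/2}$. By
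(\ref{taylor}),
\begin{equation*}
e_\varphi(w_0\mid w_\infty)
=\E\Big[(L_r-1)^2\int_0^1(1-s)\,\varphi''(1-s+sL_r)\,ds\Big].
\end{equation*}
The inner integrand is at most $\varphi''(1)$, because $1/\varphi''$ is positive
and concave. Also $(L_r-1)/r\to\zeta$ in $L^2$ as $r\to0$. By dominated convergence
the entropy is $\frac12\varphi''(1)|z|^2(1+o(1))$. The same holds at time $t$, with
$K^{-1/2}\Phi_tK^{1/2}z$ in place of $z$. If $z\to0$ along a direction attaining the
operator norm, the ratio of the two entropies tends to $\theta(t)$.

Thus (\ref{decay}) with a rate $c$ forces $\Phi_tK\Phi_t^\top\le e^{-2ct}K$ for all
$t>0$. Differentiating at $t=0$ gives $cK\le D$, that is, $c\le\kappa$.
\end{proof}

\textbf{Remark.} The optimality of $\kappa$ refers to estimates with prefactor one.
The faster asymptotic rates of \cite{ArEr}, \cite{Mo} are, for (\ref{qfp}), those of
$\theta(t)$, so they too follow from proposition \ref{contr}. On the other hand,
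the coupling (\ref{coupling}) needs a Gaussian Green's function, and it does not
replace the entropy method for drifts which are not linear.

\end{document}
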